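# Relatively Complete Verification of Probabilistic Programs via Finite Derivations

Claude

*Autonomous unpublished manuscript*

### A Short Proof of Expressiveness

**Abstract.** Batz, Kaminski, Katoen, and Matheja introduced a syntax for quantitative assertions and proved it *expressive*: for every probabilistic program $C$ and every $f$ in the syntax, the weakest preexpectation $\mathsf{wp}[\![C]\!](f)$ can again be written in the syntax. We give a short, constructive proof of this theorem. It describes a loop by finite derivations of rational lower bounds, and so needs no execution paths, no encodings of sums or products, and no normal forms for expectations. The same proof covers binary nondeterministic choice and expected runtimes.

## 1 Introduction

A probabilistic program may flip coins, so its specification typically concerns the expected value of some quantity on termination. The weakest preexpectation calculus [Kozen 1985; McIver and Morgan 2005] determines such values by induction on the program. To turn it into a relatively complete verification system in the sense of Cook [1978], one needs an assertion language that is closed under weakest preexpectations. Batz et al. [2021] provided such a language, called $\mathsf{Exp}$. Its closure under weakest preexpectations is their main theorem, and loops are the hard case.

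*Loops, by summing over paths.* Batz et al. write the weakest preexpectation of a loop as an infinite series over execution paths, each weighted by a product of transition probabilities. They then implement this series in $\mathsf{Exp}$. This takes three normal forms, syntactic operators for sums and products of variable length, and unique codes for sequences of states, so that no path is counted twice.

*Loops, by deriving lower bounds.* We consider finite lists of claims of the form "at state $d$, the loop yields more than $r$". A list is a *derivation* if each claim follows from the earlier ones by a single loop iteration. The weakest preexpectation is the supremum of the derivable bounds.

*Main contribution.* We prove the theorem of Batz et al. for their full language, including its effectiveness:

> Given a program $C$ and $f\in\mathsf{Exp}$, one can construct $g\in\mathsf{Exp}$ that denotes $\mathsf{wp}[\![C]\!](f)$.

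The proof imports three classical facts, all of which the original proof uses too: Kleene's fixed point theorem, Gödel's $\beta$-function lemma, and Robinson's definition of the integers in the rationals.

*Challenges and usefulness.* Checking a claim involves an expected value over the loop body, which may itself contain loops. We obtain this value from the induction hypothesis, applied to a postexpectation that *looks up the earlier claims in the list*. Thus we never add or multiply a variable number of terms. Moreover, a supremum is unaffected by repetitions, so codes need not be unique. Since the argument does not use linearity of $\mathsf{wp}$, it also handles extensions that Batz et al. left open (Section 9).

*Further related work.* The proof of Batz et al. is the only earlier one we know. From it we take the use of Dedekind cuts, including the treatment of the two quantifiers, the embedding of first-order formulas into $\mathsf{Exp}$, and the use of the results of Robinson and Gödel. Coding loops with the $\beta$-function is standard for Hoare logic [Winskel 1993].

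That finitary inductive definitions are captured by finite derivations is classical [Aczel 1977], as is the approximation of arguments by finite tables in the theory of enumeration operators [Rogers 1967]. Our Lemma 5.2 is a real-valued form of this principle. What we add is its use inside the induction on programs.

Kaminski et al. [2019] show that strict lower bounds on expected values of program variables are computably enumerable. Majumdar and Sathiyanarayana [2025] express certificates for probabilistic termination in rational arithmetic, allowing bounded nondeterminism. These results suggest another route to expressiveness, through an operational semantics and the arithmetization of computability. We need neither.

*Organization of the paper.* Sections 2 and 3 define programs and assertions. Section 4 treats the loop-free constructs, and Section 5 introduces derivations. Sections 6 and 7 supply the two formulas needed to describe derivations, and Section 8 proves the theorem. We discuss extensions in Section 9 and conclude in Section 10.

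## 2 Probabilistic Programs

### 2.1 The Probabilistic Guarded Command Language

Let $\mathsf{Vars}$ be a countably infinite set of variables. Arithmetic expressions $a$, Boolean expressions $\varphi$, and programs $C$ are given by

$$
\begin{aligned}
a &\;::=\; r \mid x \mid a+a \mid a\cdot a \mid a \mathbin{\dot-} a\\
\varphi &\;::=\; a<a \mid \varphi\wedge\varphi \mid \neg\varphi\\
C &\;::=\; \mathtt{skip} \mid x:=a \mid C;C \mid \{C\}\,[p]\,\{C\} \mid \mathtt{if}\,(\varphi)\,\{C\}\,\mathtt{else}\,\{C\} \mid \mathtt{while}\,(\varphi)\,\{C\}.
\end{aligned}
$$

Here $r\in\mathbb Q_{\ge0}$, $x\in\mathsf{Vars}$, $p\in[0,1]\cap\mathbb Q$, and $\dot-$ is subtraction truncated at $0$. The other connectives and comparisons are abbreviations. A *state* is a map $\sigma\colon\mathsf{Vars}\to\mathbb Q_{\ge0}$ with finitely many nonzero values.

### 2.2 Weakest Preexpectations

An *expectation* is a function $X$ from states to $[0,\infty]$. Operations and the order $\preceq$ are pointwise, with $0\cdot\infty=0$ and $\sup\emptyset=0$. We write $[\varphi]$ for the indicator function of $\varphi$, and $X[x/a]$ for $\sigma\mapsto X(\sigma[x\mapsto a(\sigma)])$. The transformer $\mathsf{wp}$ is defined by the following rules.

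| $C$ | $\mathsf{wp}[\![C]\!](X)$ |
|---|---|
| $\mathtt{skip}$ | $X$ |
| $x:=a$ | $X[x/a]$ |
| $C_1;C_2$ | $\mathsf{wp}[\![C_1]\!](\mathsf{wp}[\![C_2]\!](X))$ |
| $\{C_1\}\,[p]\,\{C_2\}$ | $p\cdot\mathsf{wp}[\![C_1]\!](X)+(1-p)\cdot\mathsf{wp}[\![C_2]\!](X)$ |
| $\mathtt{if}\,(\varphi)\,\{C_1\}\,\mathtt{else}\,\{C_2\}$ | $[\varphi]\cdot\mathsf{wp}[\![C_1]\!](X)+[\neg\varphi]\cdot\mathsf{wp}[\![C_2]\!](X)$ |
| $\mathtt{while}\,(\varphi)\,\{C'\}$ | $\mathsf{lfp}\,\Phi_X$, where $\Phi_X(Y)=[\neg\varphi]\cdot X+[\varphi]\cdot\mathsf{wp}[\![C']\!](Y)$ |

A monotone map is *continuous* if it preserves suprema of nonempty directed sets. By Kleene's theorem, a continuous self-map $\Phi$ of a complete lattice with least element $0$ has the least fixed point $\mathsf{lfp}\,\Phi=\sup_n\Phi^n(0)$.

Variables that do not occur in a program act as parameters. To make this precise, let $\mathbf x=(x_1,\dots,x_k)$ be distinct variables that include those of $C$, and put $D=\mathbb Q_{\ge0}^k$. The rules above apply equally to functions $D\to[0,\infty]$, and we call the resulting transformer $\mathsf{wp}_{\mathbf x}[\![C]\!]$. The *slice* of an expectation $X$ at a state $\sigma$ is

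$$X_\sigma\colon D\to[0,\infty],\qquad X_\sigma(d)=X(\sigma[\mathbf x\mapsto d]).$$

The following two properties are standard.

**Lemma 2.1.**

1. *$\mathsf{wp}[\![C]\!]$ and $\mathsf{wp}_{\mathbf x}[\![C]\!]$ are continuous.*
2. *$\big(\mathsf{wp}[\![C]\!](X)\big)_\sigma=\mathsf{wp}_{\mathbf x}[\![C]\!](X_\sigma)$ for all $X$ and $\sigma$.*

*Proof.* Both parts are by induction on $C$.

(1) Substitution, composition, addition, and multiplication by a constant or by $[\varphi]$ preserve continuity. For a loop, $\Phi_X(Y)$ is therefore continuous in the pair $(X,Y)$. Hence each map $X\mapsto\Phi_X^n(0)$ is continuous, and so is their supremum $X\mapsto\mathsf{lfp}\,\Phi_X$.

(2) The assignments and guards of $C$ mention only $\mathbf x$, so slicing commutes with the operations in the first five rules. For a loop, the induction hypothesis gives $(\Phi_X(Y))_\sigma=\Phi_{X_\sigma}(Y_\sigma)$, where the right-hand side is formed with $\mathsf{wp}_{\mathbf x}$. Thus $(\Phi_X^n(0))_\sigma=\Phi_{X_\sigma}^n(0)$ for all $n$. Take the supremum over $n$. ∎

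## 3 Syntactic Expectations

The language $\mathsf{Exp}$ of Batz et al. has the grammar

$$f\;::=\;a \mid [\varphi]\cdot f \mid f\cdot[\varphi] \mid f+f \mid a\cdot f \mid f\cdot a \mid \mathsf{Sup}\,x\colon f \mid \mathsf{Inf}\,x\colon f .$$

Each $f$ denotes an expectation $[\![f]\!]$. Sums and products are interpreted pointwise, and

$$[\![\mathsf{Sup}\,x\colon f]\!](\sigma)=\sup_{r\in\mathbb Q_{\ge0}}[\![f]\!](\sigma[x\mapsto r]),\qquad [\![\mathsf{Inf}\,x\colon f]\!](\sigma)=\inf_{r\in\mathbb Q_{\ge0}}[\![f]\!](\sigma[x\mapsto r]).$$

Values may be irrational or infinite. They depend only on the free variables of $f$. In all substitutions, bound variables are renamed to avoid capture.

**Definition 3.1.** $\mathsf{Exp}$ is *expressive for $C$* if for every $f\in\mathsf{Exp}$ there is $W(C,f)\in\mathsf{Exp}$ with

$$[\![W(C,f)]\!]=\mathsf{wp}[\![C]\!]([\![f]\!]).$$

It is *expressive* if it is expressive for every program.

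## 4 Expressiveness for Loop-free Programs

**Lemma 4.1.** *$\mathsf{Exp}$ is expressive for $\mathtt{skip}$ and for assignments. If it is expressive for $C_1$ and $C_2$, then it is expressive for their sequential composition and for every probabilistic or conditional choice between them.*

*Proof.* Following the first five rules for $\mathsf{wp}$, take respectively

$$f,\qquad f[x/a],\qquad W(C_1,W(C_2,f)),$$

$$p\cdot W(C_1,f)+(1-p)\cdot W(C_2,f),\qquad [\varphi]\cdot W(C_1,f)+[\neg\varphi]\cdot W(C_2,f).\qquad ∎$$

## 5 Expressiveness for Loopy Programs — Finite Derivations

### 5.1 Setup

Let $\Phi$ be a continuous self-map of the lattice of functions $D\to[0,\infty]$. A *claim* is a pair $(d,r)\in D\times\mathbb Q_{\ge0}$. For a finite list of claims $L=(d_0,r_0),\dots,(d_{m-1},r_{m-1})$ and a number $j\ge0$, put

$$L_{<j}(d)=\sup\{\,r_i \mid i<m,\ i<j,\ d_i=d\,\}\qquad\text{and}\qquad \widehat L=L_{<m}.$$

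So $L_{<j}$ records the best bounds claimed before position $j$, and $\widehat L$ records the best bounds in the whole list.

**Definition 5.1.** The list $L$ is a *derivation for $\Phi$* if

$$r_j<\Phi(L_{<j})(d_j)\qquad\text{for all } j=0,\dots,m-1.$$

### 5.2 Basic Idea: Deriving the Least Fixed Point

**Lemma 5.2.** $\ \mathsf{lfp}\,\Phi=\sup\{\,\widehat L\mid L\text{ is a derivation for }\Phi\,\}$.

*Proof.* Call the supremum $S$.

To show $S\preceq\mathsf{lfp}\,\Phi$, let $L$ be a derivation. We have $L_{<0}=0$. If $j<m$ and $L_{<j}\preceq\mathsf{lfp}\,\Phi$, then

$$r_j<\Phi(L_{<j})(d_j)\le\Phi(\mathsf{lfp}\,\Phi)(d_j)=(\mathsf{lfp}\,\Phi)(d_j),$$

so $L_{<j+1}\preceq\mathsf{lfp}\,\Phi$. By induction, $\widehat L\preceq\mathsf{lfp}\,\Phi$.

For the converse, note that the empty list is a derivation. By monotonicity of $\Phi$, so is the concatenation of two derivations. Hence the functions $\widehat L$ form a nonempty directed set, and $\Phi(S)=\sup_L\Phi(\widehat L)$ by continuity.

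Let $(d,r)$ be any claim with $r<\Phi(S)(d)$. Then $r<\Phi(\widehat L)(d)$ for some derivation $L$. Appending $(d,r)$ to $L$ gives a derivation, so $r\le S(d)$. By density of the rationals, $\Phi(S)\preceq S$. Therefore $\Phi^n(0)\preceq S$ for all $n$, and $\mathsf{lfp}\,\Phi\preceq S$. ∎

To write this supremum in $\mathsf{Exp}$, we need to quantify over lists of claims (Section 6) and to compare a rational with a syntactic expectation (Section 7).

## 6 Gödelization for Syntactic Expectations

### 6.1 Embedding First-Order Arithmetic in $\mathsf{Exp}$

A *formula* is built from Boolean expressions using connectives and the quantifiers $\exists,\forall$ over $\mathbb Q_{\ge0}$.

Any formula $P$ can serve as a guard. Given $f\in\mathsf{Exp}$, bring $P$ into prenex form with fresh bound variables and quantifier-free part $\varphi$. Replace $\exists$ by $\mathsf{Sup}$, $\forall$ by $\mathsf{Inf}$, and $\varphi$ by $[\varphi]\cdot f$, and denote the result by $[P]\cdot f$. At a state $\sigma$, only the values $0$ and $[\![f]\!](\sigma)$ occur under these quantifiers, so $\mathsf{Sup}$ and $\mathsf{Inf}$ act as $\exists$ and $\forall$. Thus $[P]\cdot f$ evaluates to $[\![f]\!](\sigma)$ if $\sigma\models P$, and to $0$ otherwise.

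### 6.2 Encoding Lists of Claims

We use two classical results.

- **Robinson [1949].** Some first-order formula over $0,1,+,\cdot,=$ defines $\mathbb Z$ in the field $\mathbb Q$.
- **Gödel [1931].** Let $\beta(y,z,i)=y\bmod(1+(i+1)z)$. For every finite sequence $u_0,\dots,u_{\ell-1}$ of naturals, there are $y,z\in\mathbb N$ with $\beta(y,z,i)=u_i$ for all $i<\ell$.

In Robinson's formula, replace each bound variable by the difference of two variables over $\mathbb Q_{\ge0}$, both bound by the same kind of quantifier. Multiply out, and move negative terms across each equation. This gives a formula $N(x)$ that defines $\mathbb N$ in $\mathbb Q_{\ge0}$. For natural $y,z,i$, the equation $u=\beta(y,z,i)$ is then expressed by

$$B(y,z,i,u)\;\triangleq\;N(u)\wedge u<1+(i+1)z\wedge\exists q\colon\big(N(q)\wedge y=q\cdot(1+(i+1)z)+u\big).$$

**Lemma 6.1.** *Let $D=\mathbb Q_{\ge0}^k$. There is a map $c\mapsto L^c$ from $\mathbb Q_{\ge0}^4$ onto the finite lists of claims, and a formula $\mathsf{Claim}(\mathbf t,n,\mathbf x,v)$ computable from $k$, such that*

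$$\mathsf{Claim}(c,j,d,r)\ \text{holds}\quad\text{iff}\quad j\in\mathbb N\text{ and }L^c\text{ has the entry }(d,r)\text{ at position }j.$$

*Proof.* Let $c=(y,z,s,m)$. If these are naturals and $s>0$, let $L^c$ be the list of length $m$ whose entry $(d,r)$ at position $j$ is given by

$$(r,d)=\tfrac1s\cdot\big(\beta(y,z,(k+1)j+l)\big)_{l=0,\dots,k}\,.$$

Otherwise let $L^c$ be empty. Every list arises: choose a common denominator $s$ and apply Gödel's lemma to the numerators. Reading $\mathbf t=(y,z,s,m)$ as variables, let $\mathsf{Claim}(\mathbf t,n,\mathbf x,v)$ be

$$
\begin{aligned}
&N(y)\wedge N(z)\wedge N(s)\wedge N(m)\wedge N(n)\wedge 0<s\wedge n<m\\
&\quad\wedge\ B\big(y,z,(k+1)n,\ s\cdot v\big)\ \wedge\ \bigwedge_{l=1}^k B\big(y,z,(k+1)n+l,\ s\cdot x_l\big).\qquad ∎
\end{aligned}
$$

## 7 Dedekind Cuts

**Lemma 7.1.** *Given $f\in\mathsf{Exp}$ and a variable $v$ not occurring in $f$, one can construct a formula $v\lhd f$ such that*

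$$\sigma\models v\lhd f\quad\text{iff}\quad\sigma(v)<[\![f]\!](\sigma).$$

*Proof.* We use recursion on $f$, with distinct fresh variables $u$ and $w$.

| $f$ | $v\lhd f$ |
|---|---|
| $a$ | $v<a$ |
| $[\varphi]\cdot g$ or $g\cdot[\varphi]$ | $\varphi\wedge v\lhd g$ |
| $a\cdot g$ or $g\cdot a$ | $\exists u\colon(u\lhd g\wedge v<a\cdot u)$ |
| $g+h$ | $v\lhd g\ \vee\ v\lhd h\ \vee\ \exists u\,\exists w\colon(u\lhd g\wedge w\lhd h\wedge v<u+w)$ |
| $\mathsf{Sup}\,x\colon g$ | $\exists x\colon v\lhd g$ |
| $\mathsf{Inf}\,x\colon g$ | $\exists u\colon(v<u\wedge\forall x\colon u\lhd g)$ |

Fix a state and identify expressions with their values. The first two rows and the row for $\mathsf{Sup}$ are immediate.

For scaling, both sides are false if $a=0$. Otherwise, $v<a\cdot g$ holds iff some rational $u$ satisfies $v/a<u<g$.

For addition, each disjunct implies $v<g+h$. Conversely, the first two disjuncts cover the case that $g$ or $h$ is $0$. If both are positive, then $g+h$ is the supremum of the sums $u+w$ of non-negative rationals $u<g$ and $w<h$.

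For $\mathsf{Inf}$, any witness $u$ satisfies $v<u\le\inf_x g$. Conversely, any rational strictly between $v$ and $\inf_x g$ is a witness. ∎

## 8 Expressiveness of the Language

**Theorem 8.1** (Batz et al. [2021]). *$\mathsf{Exp}$ is expressive. Moreover, $W(C,f)$ is computable from $C$ and $f$.*

*Proof.* We use induction on $C$, for all $f$ simultaneously. By Lemma 4.1, only the case $C=\mathtt{while}\,(\varphi)\,\{C'\}$ remains.

*Construction.* Let $\mathbf x$ list the variables of $C$. Choose distinct variables $\mathbf t,n,i,v$ that occur in neither $C$ nor $f$, where $\mathbf t$ is a quadruple. Define

$$
\begin{aligned}
e&\;\triangleq\;\mathsf{Sup}\,i\colon\mathsf{Sup}\,v\colon\ [\,i<n\wedge\mathsf{Claim}(\mathbf t,i,\mathbf x,v)\,]\cdot v,\\
h&\;\triangleq\;[\neg\varphi]\cdot f+[\varphi]\cdot W(C',e),\\
\mathsf{Valid}&\;\triangleq\;\forall n\,\forall\mathbf x\,\forall w\colon\ \big(\mathsf{Claim}(\mathbf t,n,\mathbf x,w)\rightarrow w\lhd h\big),\\
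W(C,f)&\;\triangleq\;\mathsf{Sup}\,\mathbf t\colon\ [\mathsf{Valid}]\cdot(\mathsf{Sup}\,n\colon e).
\end{aligned}
$$

Here $W(C',e)$ comes from the induction hypothesis, and $w$ is a fresh variable chosen after $h$. Every step is effective.

*Correctness.* Fix a state $\sigma$. On functions $Y\colon D\to[0,\infty]$, put

$$\Phi(Y)=[\neg\varphi]\cdot[\![f]\!]_\sigma+[\varphi]\cdot\mathsf{wp}_{\mathbf x}[\![C']\!](Y).$$

By Lemma 2.1, $\Phi$ is continuous and

$$\mathsf{wp}[\![C]\!]([\![f]\!])(\sigma)=(\mathsf{lfp}\,\Phi)(\sigma(\mathbf x)).\tag{1}$$

Let $c\in\mathbb Q_{\ge0}^4$, $j\in\mathbb Q_{\ge0}$, and $\rho=\sigma[\mathbf t\mapsto c,\ n\mapsto j]$. By Lemma 6.1,

$$[\![e]\!]_\rho=L^c_{<j}.\tag{2}$$

Since $\mathbf t$ and $n$ do not occur in $f$, we have $[\![f]\!]_\rho=[\![f]\!]_\sigma$. The induction hypothesis and Lemma 2.1(2) now give

$$[\![h]\!]_\rho=[\neg\varphi]\cdot[\![f]\!]_\sigma+[\varphi]\cdot\mathsf{wp}_{\mathbf x}[\![C']\!]([\![e]\!]_\rho)=\Phi(L^c_{<j}).\tag{3}$$

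By (3) and Lemmas 6.1 and 7.1, $\mathsf{Valid}$ holds at $\sigma[\mathbf t\mapsto c]$ iff $r_j<\Phi(L^c_{<j})(d_j)$ for every entry $(d_j,r_j)$ of $L^c$. That is, it holds iff $L^c$ is a derivation for $\Phi$. By (2), the value of $\mathsf{Sup}\,n\colon e$ at that state is $\widehat{L^c}(\sigma(\mathbf x))$. As every list is of the form $L^c$, we obtain

$$[\![W(C,f)]\!](\sigma)=\sup\{\,\widehat L(\sigma(\mathbf x))\mid L\text{ is a derivation for }\Phi\,\}.$$

By Lemma 5.2 and (1), this equals $\mathsf{wp}[\![C]\!]([\![f]\!])(\sigma)$. ∎

### 8.1 Example

Batz et al. illustrate their construction with the postexpectation $x$ and the loop

$$\mathtt{while}\,(b=1)\,\{\ \{b:=0\}\,[1/2]\,\{b:=1\};\ x:=x+1\ \}.$$

Here $\Phi(Y)(b,x)$ equals $\tfrac12Y(0,x+1)+\tfrac12Y(1,x+1)$ if $b=1$, and $x$ otherwise. The following list is a derivation.

| $j$ | $d_j=(b,x)$ | $r_j$ | $\Phi(L_{<j})(d_j)$ |
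|---|---|---|---|
| 0 | $(0,2)$ | $1.9$ | $2$ |
| 1 | $(1,1)$ | $0.9$ | $0.95$ |
| 2 | $(0,1)$ | $0.9$ | $1$ |
| 3 | $(1,0)$ | $0.8$ | $0.9$ |

Any code of this list satisfies $\mathsf{Valid}$ and contributes $0.8$ to the supremum at the state $(1,0)$. The supremum over all derivations is the exact value $2$.

## 9 Discussion

### 9.1 Relative Completeness

By Theorem 8.1, comparing $\mathsf{wp}[\![C]\!]([\![f]\!])$ with $[\![g]\!]$, in either direction, reduces effectively to one inequality between the syntactic expectations $W(C,f)$ and $g$. An oracle for such inequalities therefore suffices to verify every valid bound.

### 9.2 Nondeterminism and Expected Runtimes

Batz et al. leave binary nondeterministic choice open, and they conjecture expressiveness for expected runtimes. Our proof applies to both.

Demonic choice takes the pointwise minimum of the preexpectations of its branches. The minimum of $f$ and $g$ is expressed by

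$$\mathsf{Sup}\,v\colon[\,v\lhd f\wedge v\lhd g\,]\cdot v$$

for fresh $v$. Replacing $\wedge$ by $\vee$ gives the maximum, as needed for angelic choice. Binary minima and maxima preserve continuity and commute with slicing. So Lemmas 2.1 and 4.1 extend, and the loop case is unchanged.

The expected runtime transformer [Kaminski et al. 2018] adds constant costs to the rules for $\mathsf{wp}$, in the case of loops inside the fixed point. Adding constants also preserves continuity and commutes with slicing. It thus suffices to add the same costs to the expressions in Lemma 4.1 and to $h$ and $\Phi$.

### 9.3 Weakest Liberal Preexpectations

For the programs of Section 2 and $X\preceq1$, the liberal transformer satisfies $\mathsf{wlp}[\![C]\!](X)=1-\mathsf{wp}[\![C]\!](1-X)$. The obstacle noted by Batz et al. is to express $1-f$. For $[\![f]\!]\preceq1$ and fresh $v,w$, this is done by

$$\mathsf{Sup}\,v\colon[\,\exists w\colon v+w=1\wedge\neg(w\lhd f)\,]\cdot v,$$

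which is the supremum of the rationals in $[0,1-f]$. Hence $\mathsf{Exp}$ is expressive for $\mathsf{wlp}$ as well.

### 9.4 The Role of Robinson's Theorem

Our one deep ingredient cannot be avoided. The weakest preexpectation of $\mathtt{while}\,(1\le x)\,\{x:=x\mathbin{\dot-}1\}$ with respect to $[x=0]\cdot1$ is the indicator function of $x\in\mathbb N$. If this function is expressible, then Lemma 7.1 with $v=0$ yields a formula defining $\mathbb N$ in $\mathbb Q_{\ge0}$. That lemma does not use Robinson's theorem. Since the non-negative rationals are exactly the sums of four rational squares, a definition of $\mathbb Z$ in the field $\mathbb Q$ follows. So every proof of Theorem 8.1 also yields Robinson's theorem.

## 10 Conclusion and Future Work

The least fixed point of a loop is the supremum of the bounds that have finite derivations. One application of the induction hypothesis lets $\mathsf{Exp}$ check such a derivation, and expressiveness follows.

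*Future work.* The method depends on continuity. It therefore does not reach unbounded demonic nondeterminism, for which arithmetic is too weak even without probabilities [Apt and Plotkin 1986]. It would be interesting to apply it to other continuous calculi, such as those for recursive or weighted programs.

## References

- P. Aczel. 1977. An introduction to inductive definitions. In *Handbook of Mathematical Logic*. North-Holland, 739–782.
- K. R. Apt and G. D. Plotkin. 1986. Countable nondeterminism and random assignment. *J. ACM* 33(4), 724–767.
- K. Batz, B. L. Kaminski, J.-P. Katoen, and C. Matheja. 2021. Relatively complete verification of probabilistic programs: An expressive language for expectation-based reasoning. *Proc. ACM Program. Lang.* 5(POPL), Article 39. Revised version: arXiv:2010.14548.
- S. A. Cook. 1978. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7(1), 70–90.
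- K. Gödel. 1931. Über formal unentscheidbare Sätze der Principia Mathematica und verwandter Systeme I. *Monatsh. Math. Phys.* 38, 173–198.
- B. L. Kaminski, J.-P. Katoen, and C. Matheja. 2019. On the hardness of analyzing probabilistic programs. *Acta Informatica* 56(3), 255–285.
- B. L. Kaminski, J.-P. Katoen, C. Matheja, and F. Olmedo. 2018. Weakest precondition reasoning for expected runtimes of randomized algorithms. *J. ACM* 65(5), Article 30.
- D. Kozen. 1985. A probabilistic PDL. *J. Comput. Syst. Sci.* 30(2), 162–178.
- R. Majumdar and V. R. Sathiyanarayana. 2025. Sound and complete proof rules for probabilistic termination. *Proc. ACM Program. Lang.* 9(POPL). arXiv:2404.19724.
- A. McIver and C. Morgan. 2005. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer.
- J. Robinson. 1949. Definability and decision problems in arithmetic. *J. Symbolic Logic* 14(2), 98–114.
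- H. Rogers, Jr. 1967. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill.
- G. Winskel. 1993. *The Formal Semantics of Programming Languages*. MIT Press.
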